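\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\widehat{M}}
\newcommand{\etal}{\textit{et al}.\ }
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Minimum Laziness of Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The laziness of a continuous-time quantum walk on a graph is the trace of its average mixing matrix.
It is at least $1$, with equality exactly when average mixing is uniform, and no graph on more than
two vertices attains equality. We determine the minimum asymptotically: over connected graphs on $n$
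vertices it tends to $1$, for both the adjacency matrix and the Laplacian. Paths, which minimize the
Laplacian laziness for $n\le 8$, have limit $3/2$. When $n$ is a large power of two, we construct a graph
whose adjacency average mixing matrix has rank two and has every entry equal to $1/n+O(1/n^2)$.
\end{abstract}

\section{Introduction}

A continuous-time quantum walk on a graph $G$ evolves by the unitary matrices $e^{-\mathrm{i}tH}$, where $H$
is the adjacency matrix or the Laplacian of $G$ (see Farhi and Gutmann \cite{fg98}). The distribution of the
walker does not converge, but its time average does. These averages, one for each starting vertex, are
the columns of the {\em average mixing matrix} $\M$, which plays the role of the stationary distribution
of a classical walk.

A basic question is how close $\M$ can be to uniform. Lo \etal \cite{lo05} showed that its entries are
$O(1/n)$ on $n$-vertex circulants with bounded eigenvalue multiplicities. Godsil \cite{g13} proved that
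the adjacency walk has exactly uniform average mixing only on $K_1$ and $K_2$. Larger examples exist if the
model is changed, by allowing edge weights (Sorci \cite{s22}), orientations (Levine \etal \cite{l26}),
or other distributions of the time (Baptista \etal \cite{bcm23}).

A natural measure of the deviation from uniformity is the trace of $\M$, which is the sum of the average
return probabilities. Coutinho \etal \cite{cggz18} proposed its study, and Mohan \etal \cite{mtxz26} call it
the {\em laziness} of the walk. Godsil, Guo and Sobchuk \cite{ggs23} considered its extreme values over
connected graphs on $n$ vertices. They proved that $K_n$ attains the Laplacian maximum. They computed the
minimum for $n\le 8$ and left the general case open. In all of these orders the Laplacian minimum is attained
by the path. For either matrix the laziness of the path tends to $3/2$, and we know of no earlier infinite
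family with a smaller limit.

In this work, we solve the minimum problem asymptotically. For every $\epsilon>0$ and every sufficiently large
$n$, we construct a connected graph on $n$ vertices whose laziness is less than $1+\epsilon$ for both matrices
(Theorem \ref{thm:main}). Thus the minimum tends to $1$, and the path is a minimizer for only finitely many $n$.

For powers of two and the adjacency matrix, we prove an entrywise statement. If $n\ge 2^{21}$ is a power of two,
there is a graph in which each entry of $\M$ is $(1\pm\eta)/n$ with $0<\eta<2^{14}/n$ (Theorem \ref{thm:two}).
This matrix has rank two, the least possible. Godsil, Guo and Sinkovic \cite{ggs17} asked whether the rank of $\M$
must grow with the order for trees. Our examples show that it need not grow for connected graphs. In the other
direction, the laziness is at least $1+1/(16n^4)$ whenever $n\ge3$. We do not determine the exact minimizers or
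the exact rate of convergence.

Small laziness requires eigenvectors that are nearly flat and eigenvalues that are nearly all simple. We obtain
flat eigenvectors from an action of an elementary abelian $2$-group with two orbits, which splits the matrix into
$2\times2$ blocks indexed by characters. Each block has irrational eigenvalues because its discriminant lies between
consecutive squares, an argument used by Ackelsberg \etal \cite{abcmt} for the blocks of a corona product.
We then alter a bent function (Rothaus \cite{r76}) so that each character can be read from the binary digits
of its block. Alterations of bent functions on nested subspaces were used for another purpose by
Dobbertin \cite{d95}. Hadamard matrices and Kronecker's theorem lead to a dense set of orders, and the
remaining vertices are attached periodically along long cycles.

\section{Preliminaries}

Let $H$ be a real symmetric matrix of order $n$ with spectral decomposition $H=\sum_\lambda\lambda E_\lambda$.
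Its average mixing matrix and its laziness are
\[
\M(H)_{u,v}=\lim_{T\to\infty}\frac1T\int_0^T\bigl|(e^{-\mathrm{i}tH})_{u,v}\bigr|^2\,dt,
\qquad \tau(H)=\tr\M(H).
\]

\begin{thm}[Godsil \cite{g13}]\label{thm:godsil}
For all $u$ and $v$, we have $\M(H)_{u,v}=\sum_\lambda (E_\lambda)_{u,v}^2$.
The matrix $\M(H)$ is doubly stochastic and positive semidefinite.
\end{thm}

Hence $\tau(H)-1$ is the trace norm of $\M(H)-J/n$, where $J$ is the all-one matrix.
If $\lambda$ has multiplicity $m_\lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mult}
\tau(H)\ \ge\ \frac1n\sum_\lambda m_\lambda^2\ \ge\ 1 .
\end{equation}

We will estimate laziness on one invariant subspace at a time. For an $H$-invariant subspace $W$, let
$\Pi^W_\lambda$ be the orthogonal projector onto $W\cap\ker(H-\lambda I)$, and put
\[
\tau(H,W)=\sum_\lambda\sum_u(\Pi^W_\lambda)_{u,u}^2 .
\]
If $H$ has simple eigenvalues on $W$, this is the sum of $\norm{v}_4^4$ over an orthonormal eigenbasis of $W$.

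\begin{lem}\label{lem:sub}
Let $W$ be an $H$-invariant subspace.
\begin{enumerate}[i)]
\item If $W$ is the orthogonal sum of invariant subspaces $W_i$, then $\tau(H,W_i)\le\tau(H,W)$ for each $i$, and
$\tau(H,W)^{1/2}\le\sum_i\tau(H,W_i)^{1/2}$.
\item If $(\Pi^W_\lambda)_{u,u}\le\alpha$ for all $\lambda$ and $u$, then $\tau(H,W)\le\alpha\dim W$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $(\Pi^W_\lambda)_{u,u}$ form a nonnegative array with sum $\dim W$ and Euclidean norm $\tau(H,W)^{1/2}$.
This array is additive over orthogonal sums of invariant subspaces.
\end{proof}

We need two facts from number theory. The second rests on the gap between consecutive squares, as in \cite{abcmt}.

\begin{thm}[Kronecker; see Hardy and Wright \cite{hw}, Chapter XXIII]\label{thm:kron}
If $\vartheta$ is irrational, the fractional parts of $\vartheta,2\vartheta,3\vartheta,\ldots$ are dense in $[0,1]$.
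\end{thm}

\begin{lem}\label{lem:block}
Consider the matrices
\begin{equation}\label{eq:block}
\begin{bmatrix}\omega+b&\rho\\ \rho&\omega-b\end{bmatrix},
\qquad \omega,\rho,b\in\Z,\quad 0<b^2\le2|\rho|.
\end{equation}
The eigenvalues $\omega\pm\sqrt{\rho^2+b^2}$ are irrational, and either one determines $\omega$, $|\rho|$ and $|b|$.
The corresponding unit eigenvectors have squared entries $(1\pm\kappa)/2$ and $(1\mp\kappa)/2$, where
$\kappa=b/\sqrt{\rho^2+b^2}$.
\end{lem}

\begin{proof}
The integer $D=\rho^2+b^2$ lies strictly between $\rho^2$ and $(|\rho|+1)^2$. So both eigenvalues have minimal
polynomial $(x-\omega)^2-D$. This polynomial gives $\omega$ and $D$, and then $|\rho|=\lfloor\sqrt D\rfloor$ and
$b^2=D-\rho^2$. If $B$ denotes the matrix, its eigenprojectors are $\frac12(I\pm(B-\omega I)/\sqrt D)$,
which proves the last claim.
\end{proof}

\paragraph{Notation}
Graphs are simple and unweighted unless called signed. We write $A(G)$ and $L(G)$ for the adjacency matrix and
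the Laplacian, $P_s$ for the path on $s$ vertices, and $\mathbf e_j$ for a standard basis vector.
For a function $f$ on an elementary abelian $2$-group and a character $\chi$, we put
$\hat f(\chi)=\sum_\xi f(\xi)\chi(\xi)$. To {\em toggle} a pair of vertices is to delete the edge between them
if it is present, and to add it otherwise.

\section{Signed Graphs from Bent Functions}

Let $d\ge2$. We call $h:\F_2^d\to\{0,\pm1\}$ a {\em pattern} if every value of $\hat h$ is a nonzero multiple
of $4$ and the support of $h$ contains a basis of $\F_2^d$. Fix a pattern $h$, such a basis
$z^{0},\ldots,z^{d-1}$, and integers $a\ge d-1$ and $k\ge2a$. Put $a_i=i$ for $0\le i\le d-2$, and $a_{d-1}=a$.

On the group $\Gamma=\F_2^k\times\F_2^k\times\F_2^d$, define
\[
\beta(u,v,z)=(-1)^{u\cdot v}h(z).
\]
Let $\Lambda_j=\{(u,v):u_i=v_i=0\text{ for all }i>j\}$, and consider the disjoint unions
\begin{align*}
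\Omega_f&=\bigcup_{j=0}^{k-1}\bigl(\Lambda_j+(\mathbf e_{j+1},0)\bigr)\times\{z^0\},&
\Omega_g&=\bigcup_{j=0}^{k-1}\bigl(\Lambda_j+(0,\mathbf e_{j+1})\bigr)\times\{z^0\},\\
\Omega_b&=\bigcup_{i=0}^{d-1}\Lambda_{a_i}\times\{z^i\}.
\end{align*}
Let $f$, $g$, $b$ agree with $\beta$ on $\Omega_f$, $\Omega_g$, $\Omega_b$, respectively, and vanish elsewhere.
The sets $\Omega_f$ and $\Omega_b$ are disjoint, so each of
\[
s_{00}=\beta-2f,\qquad s_{01}=s_{10}=\beta-2g,\qquad s_{11}=\beta-2f-2b
\]
differs from $\beta$ only in signs. We define a symmetric matrix $S=S(h,a,k)$ indexed by $V=\Gamma\times\{0,1\}$ by
\[
S_{(\xi,i),(\xi',j)}=s_{ij}(\xi+\xi').
\]
This entry is $\pm1$ if the $\F_2^d$-component of $\xi+\xi'$ lies in the support of $h$, and is $0$ otherwise.

Write the characters of $\Gamma$ as $\chi(u,v,z)=(-1)^{x\cdot u+y\cdot v+\zeta\cdot z}$, and set
\[
q_j=\sum_{i\le j}x_iy_i,\qquad \varepsilon_i=h(z^i)(-1)^{\zeta\cdot z^i}.
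\]
Summing one pair of coordinates at a time shows that the sum of $(-1)^{u\cdot v+x\cdot u+y\cdot v}$ over
$\Lambda_j$ is $2^j(-1)^{q_j}$. Therefore the transforms at $\chi$ are
\begin{equation}\label{eq:fourier}
\begin{aligned}
\hat\beta&=2^k(-1)^{q_k}\hat h(\zeta),&
\hat f&=\varepsilon_0\sum_{j=0}^{k-1}2^j(-1)^{x_{j+1}+q_j},\\
\hat b&=\sum_{i=0}^{d-1}2^{a_i}\varepsilon_i(-1)^{q_{a_i}},\qquad&
\hat g&=\varepsilon_0\sum_{j=0}^{k-1}2^j(-1)^{y_{j+1}+q_j}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:blocks}
For each character $\chi$, the matrix $S$ acts on $\chi\otimes\R^2$ as a matrix of the form \eqref{eq:block},
with $\hat b$ in place of $b$ and with
\[
\omega=\hat\beta-2\hat f-\hat b,\qquad\rho=\hat\beta-2\hat g .
\]
Moreover, $2^{k+1}<|\rho|<2^{k+d+1}$ and $0<\kappa^2<4^{a-k}$.
\end{prop}

\begin{proof}
The block is $(\hat s_{ij}(\chi))$, which gives $\omega$ and $\rho$. By \eqref{eq:fourier}, we have
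$2^{k+2}\le|\hat\beta|\le2^{k+d}$ and $|\hat g|<2^k$, and the bounds on $\rho$ follow.
Also $\hat b$ is odd and $|\hat b|<2^{a+1}$. Thus $0<\hat b^2<2^{2a+2}\le2^{k+2}<2|\rho|$ and
$\kappa^2<\hat b^2/\rho^2<4^{a-k}$.
\end{proof}

The point of the construction is that an eigenvalue determines its character.

\begin{thm}\label{thm:signed}
The matrix $S=S(h,a,k)$ has the following properties.
\begin{enumerate}[i)]
\item Its eigenvalues are simple and irrational.
\item Each unit eigenvector $v$ satisfies $\norm{v}_4^4\le(1+4^{a-k})/|V|$.
\item If $h'$ is a pattern on $\F_2^d$ and $d\le a<a'\le k/2$, then $S$ and $S(h',a',k)$ have no common eigenvalue.
\item For fixed $d$, $a$ and $T$, only $O(2^k)=o(|V|)$ eigenvalues lie in $[-T,T]$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:block}, the two eigenvalues of a block are distinct and irrational, and each determines
$\omega$, $|\rho|$ and $|\hat b|$. For (i), it suffices to recover $\chi$ from these three numbers.

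Since $\hat f$ is odd, $\hat b\equiv2-\omega\pmod4$. As $\hat b$ is odd, this congruence determines its sign.
So we know $\hat b$ and $\omega+\hat b=\hat\beta-2\hat f$. Since $|2\hat f|<2^{k+1}$, the multiple of $2^{k+2}$
nearest to $\omega+\hat b$ is $\hat\beta$. This gives $\hat\beta$ and $\hat f$. Since $|2\hat g|<|\hat\beta|$,
the numbers $\rho$ and $\hat\beta$ have the same sign. This gives $\rho$ and $\hat g$.

A signed sum of prescribed distinct powers of two determines its signs. We therefore know every term of the
three sums in \eqref{eq:fourier}. The first term of $\hat b$ is $\varepsilon_0$. Hence we know $x_{j+1}+q_j$ and
$y_{j+1}+q_j$ for all $j<k$. As $q_j$ involves only the first $j$ coordinates, $x$ and $y$ follow by induction.
The terms of $\hat b$ now give every $\varepsilon_i$, and these determine $\zeta$ because the $z^i$ form a basis.

For (ii), Lemma \ref{lem:block} gives $\norm{v}_4^4=(1+\kappa^2)/|V|$.

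For (iii), note that $|\hat b|$ differs from $2^a$ by less than $2^{d-1}$, while $2^{a'}-2^a\ge2^d$.
So the two matrices have no value of $|\hat b|$ in common.

For (iv), there are $O(2^k)$ possible values of $\omega$ and $O(1)$ of $|\hat b|$. An eigenvalue in $[-T,T]$
forces $|\rho|$ to lie within $T+1$ of $|\omega|$. By (i), each resulting number occurs at most once in the spectrum.
\end{proof}

\section{Distance from Uniform Average Mixing}

\subsection{A Lower Bound}

We begin with a quantitative form of Godsil's theorem that average mixing is not uniform on more than two vertices.

\begin{prop}\label{prop:lower}
If $H$ is the adjacency matrix or the Laplacian of a graph on $n\ge3$ vertices, then $\tau(H)\ge1+1/(16n^4)$.
\end{prop}

\begin{proof}
Suppose that $\eta=\tau(H)-1<1/(16n^4)$. By \eqref{eq:mult}, all eigenvalues are simple. Hence $\eta$ is the sum
of $\sum_u(v(u)^2-1/n)^2$ over an orthonormal eigenbasis.

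Let $v$ be a unit eigenvector for $\lambda$, and choose $w\in\{\pm1\}^n$ with $w(u)v(u)\ge0$ for all $u$. Then
\[
\norm{w-\sqrt n\,v}^2\le\sum_u\bigl(1-nv(u)^2\bigr)^2\le n^2\eta .
\]
Since $\norm{H-\lambda I}\le2n$, we get $\norm{(H-\lambda I)w}<1/2$. The integers $w(u)(Hw)(u)$ are thus at distance
less than $1/2$ from $\lambda$, so they are all equal. Therefore $w$ is an eigenvector. It is not orthogonal to $v$,
so its eigenvalue is $\lambda$.

Fix a vertex $u$. As $w$ ranges over $\{\pm1\}^n$, the number $w(u)(Hw)(u)$ takes only $\deg(u)+1$ values.
These include all $n$ eigenvalues, so $\deg(u)=n-1$. The graph is then complete, and it has a repeated eigenvalue,
a contradiction.
\end{proof}

\subsection{Powers of Two}

\begin{thm}\label{thm:two}
Let $n\ge2^{21}$ be a power of two. There is a connected graph $G$ on $n$ vertices with simple adjacency
eigenvalues such that
\[
\M(A(G))=\frac1n\begin{bmatrix}(1+\eta)J&(1-\eta)J\\(1-\eta)J&(1+\eta)J\end{bmatrix},
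\qquad 0<\eta<\frac{2^{14}}n,
\]
where the blocks have order $n/2$. In particular, this matrix has rank two and trace $1+\eta$.
\end{thm}

\begin{proof}
Write $n=2^{2k+d+1}$ with $d\in\{4,5\}$, and take $a=d-1$. Then $k\ge8\ge2a$. Let $h(z)$ be
$(-1)^{z_1z_2+z_3z_4}$ if $d=4$, and $(-1)^{z_1z_2+z_3z_4z_5}$ if $d=5$. The values of $\hat h$ lie in
$\{\pm4,\pm12\}$, so $h$ is a pattern. All entries of $S=S(h,a,k)$ are $\pm1$. Its diagonal entries are $1$
because $0\notin\Omega_f\cup\Omega_b$. Hence $A=\frac12(J-S)$ is the adjacency matrix of a graph $G$.

The matrix $-2A=S-J$ has the same block as $S$ at each nontrivial character. At the trivial character, $\omega$
and $\rho$ both decrease by $|\Gamma|=2^{2k+d}$. The new value of $|\rho|$ exceeds $2^{k+d+1}$. So this block still has
the form \eqref{eq:block} with $0<\kappa^2<4^{a-k}$, and by Lemma \ref{lem:block} and Proposition \ref{prop:blocks}
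it shares no eigenvalue with another block. By Theorem \ref{thm:signed}(i), the eigenvalues of $A$ are simple.

The two unit eigenvectors belonging to $\chi$ have squared entries $(1\pm\kappa_\chi)/n$ on $\Gamma\times\{0\}$
and $(1\mp\kappa_\chi)/n$ on $\Gamma\times\{1\}$. Theorem \ref{thm:godsil} gives the stated matrix, where $\eta$ is
the mean of $\kappa_\chi^2$. Thus $0<\eta<4^{a-k}=2^{3d-1}/n$. All entries of $\M(A)$ are positive, so $G$ is connected.
\end{proof}

\section{Graphs of Every Large Order}

To reach other orders, we must add vertices without disturbing most of the eigenvectors. We group the vertices
into {\em cells} of size $c$, and we only add edges that treat all vertices of a cell alike. Such edges do not act
on vectors that sum to zero on each cell. We show that these vectors contribute at most $1+o(1)$ to the laziness,
and that the vectors constant on cells can be made to contribute $O(1/c)$.

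\subsection{A Bipartite Core}

\begin{prop}\label{prop:core}
Fix a power of two $c\ge2$ and an integer $\nu\ge1$. For all large $j$, there is a bipartite graph $G_0$ on
$n_0=12^\nu4^jc$ vertices, with two sides of equal size that are partitioned into cells of size $c$, such that
the following hold.
\begin{enumerate}[i)]
\item Each vertex is adjacent to exactly half of each cell on the other side.
\item Let $U$ be the space of vectors summing to zero on each cell, and let $Z$ be the diagonal matrix with $1$
on one side and $-1$ on the other. Then $U$ is invariant under $A(G_0)+tZ$, and
\[
\tau(A(G_0)+tZ,\,U)\le1+o(1)
\]
as $j\to\infty$, uniformly for $|t|\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=12^\nu c$ and $M=12^\nu(c-1)$. Hadamard matrices of orders $c$ and $12$ exist. Take the Kronecker product of
$\nu$ copies of the latter with one of order $c$ whose first column is constant. The $m$ rows fall into groups of size $c$,
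and $M$ of the columns, say $w_1,\ldots,w_M$, sum to zero on each group. They form an orthogonal basis for the vectors
with this property.

Choose an odd $d'$ with $Md'<2^{d'-2}$, and let $Y=\{z\in\F_2^{d'}:z_1=1\}$. A proper subspace contains at most half
of $Y$. So we may remove $M-1$ disjoint bases $Y_1,\ldots,Y_{M-1}$ from $Y$, and the remainder $Y_M$ still spans.
Since $M$ is even, every $|Y_r|$ is odd. With $d=d'+4$, define
\[
h_r(z,z')=\mathbf 1_{Y_r}(z)\,(-1)^{z'_1z'_2+z'_3z'_4},\qquad (z,z')\in\F_2^{d'}\times\F_2^4 .
\]
Each value of $\hat h_r$ is $4$ times an odd number, so $h_r$ is a pattern. As $d$ is odd, we may choose $k$ with
$|V|=2^{2k+d+1}=4^j$. For large $j$ we have $k\ge2(d+M)$, and we put $S_r=S(h_r,d+r,k)$.

Split $V$ into two sides according to the coordinate $z_1$, and let $K$ be the adjacency matrix of the complete
bipartite graph between them. The supports of $S_1,\ldots,S_M$ partition the support of $K$. Therefore
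\[
A(G_0)=\frac12\Bigl(K\otimes J_m+\sum_{r=1}^MS_r\otimes w_rw_r^T\Bigr)
\]
defines a bipartite graph on $V\times\{1,\ldots,m\}$. A cell consists of one element of $V$ paired with one group
of rows. Each $w_r$ sums to zero on each group, which gives (i).

The space $U$ is the orthogonal sum of the spaces $\R^V\otimes w_r$. On the $r$th summand, $A(G_0)+tZ$ acts as
$\frac m2S_r+tZ$, where $Z$ now denotes the sign matrix of the two sides of $V$. Note that $ZS_r=-S_rZ$ and that
$S_r$ is nonsingular. So $\frac m2S_r$ has an orthonormal eigenbasis made of pairs $v,Zv$ with eigenvalues $\mu,-\mu$,
where $\mu>0$. On such a pair, $\frac m2S_r+tZ$ acts as
\[
\begin{bmatrix}\mu&t\\t&-\mu\end{bmatrix}.
\]
By Theorem \ref{thm:signed}(i) and (iii), the eigenvalues $\pm\sqrt{\mu^2+t^2}$ are distinct over all pairs and all $r$.

The new unit eigenvectors have the form $v\cos\phi+Zv\sin\phi$ with
$|\sin2\phi|=|t|/\sqrt{\mu^2+t^2}\le\min(1,1/\mu)$. Their squared entries are $v(u)^2(1\pm\sin2\phi)$.
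By Theorem \ref{thm:signed}(ii), after tensoring with $w_r/\sqrt m$, each contributes at most
\[
\bigl(1+\min(1,1/\mu)\bigr)^2\,\frac{1+4^{d+M-k}}{n_0}
\]
to the laziness. There are fewer than $n_0$ of them. For each fixed $T$, only $o(n_0)$ have $\mu\le T$,
by Theorem \ref{thm:signed}(iv). This proves (ii).
\end{proof}

\subsection{Decorated Rings}

Let $s\in\{3,4\}$ and $\gamma=\mathbf e_2-\mathbf e_1\in\R^s$. We call a symmetric integer matrix $B$ of order $s$
{\em admissible} if it is nonsingular, $\norm B\le4c/3$, and no eigenvector of $B$ is orthogonal to $\gamma$.

A {\em decorated ring} has $\ell N$ cells of size $c$, indexed by $\Z_{\ell N}$, and a {\em gadget} of $s$ further
vertices at each index divisible by $\ell$. A vector on its vertices that is constant on cells is given by a value
$\psi_j$ on the $j$th cell and a vector $\mathbf q_j\in\R^s$ on the gadget at $j$. On the space $W$ of such vectors,
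we define a self-adjoint operator $T_B$ by
\begin{equation}\label{eq:ring}
\psi_j\mapsto c(\psi_{j-1}+\psi_{j+1})+\gamma^T\mathbf q_j,\qquad
\mathbf q_j\mapsto B\mathbf q_j+c\psi_j\gamma,
\end{equation}
where the term $\gamma^T\mathbf q_j$ is omitted unless $\ell$ divides $j$. We prove the next lemma in Appendix \ref{app}.

\begin{lem}\label{lem:ring}
Let $B$ be admissible. If $\ell/4$ is a prime that is sufficiently large in terms of $c$ and $B$, then
$\tau(T_B,W)\le200/c$ for all $N\ge1$.
\end{lem}

Our gadgets will be paths, and they give the following matrices.

\begin{lem}\label{lem:gadget}
Let $s\in\{3,4\}$ and $\theta\in\{0,\pm1\}$, and let $E=\diag(0,1,0,\ldots)$ be the alternating diagonal matrix
of order $s$. If $c$ is sufficiently large, then
\[
B_A=A(P_s)-I\qquad\text{and}\qquad B_L=-L(P_s)-c\diag(\gamma)-\theta E
\]
are admissible.
\end{lem}

\begin{proof}
Both norms are at most $c+5$. The matrix $B_A$ has eigenvalues $2\cos\phi-1$ and eigenvectors $(\sin j\phi)_{j=1}^s$,
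where $\phi=i\pi/(s+1)$ and $1\le i\le s$. Either remaining condition could fail only if $\cos\phi=1/2$, which does not occur.

The determinant of $-B_L$ is a polynomial in $c$. Its coefficient of $c^2$ is $-1$ if $s=3$, and $-(1+2\theta)$ if $s=4$.
So $B_L$ is nonsingular for large $c$. Suppose that $B_Lx=\lambda x$ with $x\ne0$ and $x_1=x_2$.
Since $B_L$ is tridiagonal with nonzero subdiagonal entries, $x_1\neq0$. The first row then gives $\lambda=c$. But
\[
x^T(cI-B_L)x=x^TL(P_s)x+\sum_j(c+c\gamma_j+\theta E_{j,j})x_j^2\ \ge\ (2c-1)x_2^2\ >\ 0,
\]
a contradiction.
\end{proof}

\subsection{The Minimum Laziness}

\begin{thm}\label{thm:main}
For every $\epsilon>0$ and all sufficiently large $n$, there is a connected graph $G$ on $n$ vertices with
\[
\tau(A(G))<1+\epsilon\qquad\text{and}\qquad\tau(L(G))<1+\epsilon .
\]
Consequently, for either matrix, the minimum laziness of a connected graph on $n$ vertices tends to $1$.
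\end{thm}

\begin{proof}
{\em Parameters.}
Fix a large power of two $c$. Choose $\ell$ so that Lemma \ref{lem:ring} applies to all the matrices of
Lemma \ref{lem:gadget}, and put $\delta=1/(8c\ell)$. The number $\log_412$ is irrational. By Theorem \ref{thm:kron},
there is a finite set of positive integers $\nu$ such that the numbers $\nu\log_412+j$, with $j\in\Z$, meet every
interval of length $\log_4\frac{1-\delta}{1-2\delta}$. So every large $n$ can be written as
\[
n=n_0+p,\qquad n_0=12^\nu4^jc,\qquad\delta n\le p\le2\delta n,
\]
where $\nu$ lies in this finite set and $j\to\infty$ with $n$. Write
\[
p=3N_0+3N_1+4N_2,\qquad|N_0-N_1|\le1,\qquad N_i=p/10+O(1),
\]
by taking $N_2\equiv p\pmod 3$ near $p/10$.

\smallskip
{\em The graph.}
Start with $G_0$ from Proposition \ref{prop:core}, and number its sides $0$ and $1$. Divide each side into two
{\em quarters} of $n_0/(4c)$ cells each. This number of cells is even. Arrange the cells of each side into cyclic
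sequences, called rings, each of which alternates between two cells of the first quarter and two cells of the second.
Side $0$ receives decorated rings of lengths $\ell N_0$ and $\ell N_2$, with gadgets of sizes $3$ and $4$, respectively.
Side $1$ receives a decorated ring of length $\ell N_1$ with gadgets of size $3$. Since $4$ divides $\ell$, we may place
all gadgets at cells of first quarters. By the choice of $\delta$, these rings use at most half of the cells of each
side. The remaining cells of each side form one plain ring, which has no gadgets.

The gadgets supply the $p$ new vertices, which we distribute into two sets $X_0$ and $X_1$. For a gadget
$u_1,\ldots,u_s$ on side $i$, the vertices of odd index go into $X_i$ and the others into $X_{1-i}$.
Then $|X_0|-|X_1|=N_0-N_1$. We obtain $G$ in three steps.
\begin{enumerate}[(a)]
\item On each side $i$, join the two quarters completely. Make $X_i$ a clique and join it completely to side $i$.
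\item Toggle all pairs of vertices that lie in consecutive cells of a ring.
\item For a gadget $u_1,\ldots,u_s$ at a cell $C$, add the path $u_1\cdots u_s$, delete all edges from $u_1$ to $C$,
and add all edges from $u_2$ to $C$.
\end{enumerate}
Step (b) deletes only a matching of cells between the two quarters, so each side induces a connected graph.
The sides are joined by $G_0$, and each vertex of $X_i$ has neighbors on side $i$. Hence $G$ is connected.

A vertex in a cell gains as many edges as it loses in steps (b) and (c). So all vertices on side $i$ have degree
$\Delta_i=n_0/2+|X_i|$, and $|\Delta_0-\Delta_1|\le1$. A gadget vertex $u_r\in X_{i'}$ has degree
\begin{equation}\label{eq:degree}
\Delta_{i'}-1+\deg_{P_s}(u_r)+c\gamma_r .
\end{equation}

Let $H$ be $A(G)$ or $-L(G)$. Negating a matrix or adding a multiple of $I$ does not change its laziness.
We split $\R^n$ into seven $H$-invariant subspaces.

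\smallskip
{\em Vectors summing to zero on cells.}
Extend the vectors in $U$ by zero on $X_0\cup X_1$. The changes made to the adjacency matrix in steps (a)--(c)
annihilate $U$. Up to a multiple of $I$, the matrix $H$ therefore acts on $U$ as $A(G_0)+tZ$ with $|t|\le1/2$.
Proposition \ref{prop:core} gives $\tau(H,U)\le1+o(1)$.

\smallskip
{\em Vectors constant on cells.}
These form the space $U^\perp$. Let $F$ be the matrix with entries $1/2$ between the two sides, entries $1$ on the
edges of step (a) and on the diagonal positions of $X_0\cup X_1$, and zeros elsewhere.
By Proposition \ref{prop:core}(i), the restriction of $H-F$ to $U^\perp$ is a direct sum of five operators, one for each ring.

To identify them, change the sign of all coordinates in the second quarters. This does not affect the diagonal of any
projector, and it makes all entries created in step (b) equal to $+1$. If $H=-L(G)$, also add $\Delta_iI$ to each
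operator on side $i$. A plain ring now acts on cell values as $c$ times the adjacency matrix of a cycle. Its eigenvalues
have multiplicity at most two, so its laziness is at most $2/c$ by symmetry and Lemma \ref{lem:sub}(ii).
A decorated ring acts as $T_B$. Here $B=B_A$ if $H=A(G)$, while \eqref{eq:degree} gives $B=B_L$ with
$\theta=\Delta_{1-i}-\Delta_i$ if $H=-L(G)$. Its laziness is at most $200/c$ by Lemmas \ref{lem:ring} and \ref{lem:gadget}.

It remains to account for $F$. Partition the vertices of each ring into classes. Cells are classified by their index
modulo $\ell$ in a decorated ring, and modulo $4$ in a plain ring. Gadget vertices are classified by their position in
the path. Let $W_0$ be the space of vectors constant on classes. There are $O(1)$ classes, each of size $\Omega(n)$,
with constants depending on $c$ and $\ell$.

Each class lies in a quarter or in one of the sets $X_i$. Hence the symmetric matrix $F$ has its image in $W_0$ and
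annihilates $W_0^\perp$. Each ring operator commutes with rotation by $\ell$ cells, or by $4$ cells in a plain ring, so
$H-F$ preserves $W_0$. Thus $W_0$ is $H$-invariant. The projector onto $W_0$ has diagonal entries $O(1/n)$, and
Lemma \ref{lem:sub}(ii) gives $\tau(H,W_0)=O(1/n)$.

The orthogonal complement of $W_0$ in $U^\perp$ is a sum $W_1\oplus\cdots\oplus W_5$ of spaces supported on the five rings.
On each of them $H$ agrees with the ring operator, so $\tau(H,W_i)\le200/c$ by Lemma \ref{lem:sub}(i). The same lemma yields
\[
\tau(H)^{1/2}\ \le\ 1+5\sqrt{200/c}+o(1)\qquad(n\to\infty).
\]
Taking $c$ large in terms of $\epsilon$ proves the two inequalities. The final claim follows from \eqref{eq:mult}.
\end{proof}

\appendix

\section{Laziness of a Decorated Ring}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ring}]
Write $\ell=4\ell'$ with $\ell'\ge11$ prime. Let $(\psi,\mathbf q)$ solve the eigenvalue equation of $T_B$ for $\lambda$.
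At each index $j$ divisible by $\ell$, equation \eqref{eq:ring} gives
\begin{equation}\label{eq:site}
(\lambda I-B)\mathbf q_j=c\psi_j\gamma,\qquad\gamma^T\mathbf q_j=\lambda\psi_j-c(\psi_{j-1}+\psi_{j+1}).
\end{equation}

We first bound the multiplicities. Suppose that $\lambda$ is an eigenvalue of $B$. Pairing the first equation with a
corresponding eigenvector shows that $\psi_j=0$ whenever $\ell$ divides $j$. If $\psi$ is nonzero between two consecutive
such indices, then $\lambda$ is an eigenvalue of $cA(P_{\ell-1})$. So $\lambda=2c\cos(i\pi/\ell)$ with $0<i<\ell$.
If $\ell'$ divides $i$, this number is $0$ or $\pm\sqrt2c$, which admissibility excludes. Otherwise its algebraic degree
is at least $(\ell'-1)/2>4$, which is too large for an eigenvalue of $B$. Hence $\psi=0$. Each $\mathbf q_j$ then lies in
$\ker(\lambda I-B)$ and is orthogonal to $\gamma$, so it vanishes too.

Thus no eigenvalue of $T_B$ is an eigenvalue of $B$. Eliminating $\mathbf q$ by \eqref{eq:site} leaves a three-term
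recurrence for $\psi$, so each eigenvalue has multiplicity at most two. Let $\pi_\lambda(j)$ be the diagonal entry of
$\Pi^W_\lambda$ at a vertex of the $j$th cell. It has period $\ell$ in $j$ by symmetry, and so
\begin{equation}\label{eq:mass}
\sum_{j=0}^{\ell-1}\pi_\lambda(j)\le\frac2{cN}.
\end{equation}

Consider the eigenvalues with $|\lambda|>2c$. The compression of $T_B$ to the subspace $\mathbf q=0$ has its spectrum in
$[-2c,2c]$. By interlacing, there are at most $2sN\le8N$ such eigenvalues, counted with multiplicity. For these,
$\norm{(\lambda I-B)^{-1}}\le3/(2c)$, so \eqref{eq:site} gives $\norm{\mathbf q_j}^2\le5\psi_j^2$. By \eqref{eq:mass}, every
diagonal entry of $\Pi^W_\lambda$ is at most $10/(cN)$. These eigenvalues contribute at most $80/c$ to the laziness.

Now let $\lambda=2c\cos\phi$ with $\phi$ real. For $0<j<\ell$ we have $\psi_{j-1}+\psi_{j+1}=2\psi_j\cos\phi$. Consequently
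\[
\psi_j+\psi_{j\pm2i}=2\psi_{j\pm i}\cos(i\phi),\qquad\text{and hence}\qquad
\psi_j^2\le5(\psi_{j\pm i}^2+\psi_{j\pm2i}^2),
\]
whenever $j$ and $j\pm2i$ lie in $[0,\ell]$. Use the upper sign if $j\le\ell/2$ and the lower sign otherwise.
Average over $1\le i\le\ell'$, and sum over an orthonormal basis of the eigenspace. By \eqref{eq:mass},
\begin{equation}\label{eq:flat}
\pi_\lambda(j)\le\frac{10}{\ell'}\cdot\frac2{cN}=\frac{80}{c\ell N}\qquad\text{for all }j.
\end{equation}
The diagonal entries of the projectors, summed over all eigenvalues and all vertices in cells, total $\ell N$.
So the cells contribute at most $80/c$ for the eigenvalues in $[-2c,2c]$.

Finally, admissibility makes the map $x\mapsto((\lambda I-B)x,\gamma^Tx)$ injective for every real $\lambda$. By compactness,
its least singular value is bounded away from zero on $[-2c,2c]$. So \eqref{eq:site} gives
\[
\norm{\mathbf q_j}^2\le C(\psi_{j-1}^2+\psi_j^2+\psi_{j+1}^2),
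\]
where $C$ depends only on $c$ and $B$. By \eqref{eq:flat}, the diagonal entries of $\Pi^W_\lambda$ at gadget vertices are at
most $240C/(c\ell N)$. There are at most $4N$ gadget vertices, and at each of them these entries sum to at most $1$.
They contribute at most $960C/(c\ell)$, which is at most $40/c$ once $\ell\ge24C$. The three contributions add up to at
most $200/c$.
\end{proof}

\end{document}
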